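\documentclass{amsart}
\usepackage{amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\renewcommand{\cite}{\citet}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Minimum divergence estimates and least squares]{A least squares proof
of the limit law of minimum divergence estimates under linear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broniatowski and Keziou obtained the joint limit law of the minimum
$\phi$-divergence estimate and of its Lagrange multiplier in models defined by
linear constraints with unknown parameter. We give a short proof of their
theorem. The optimal weights are compared with one explicit vector of least
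squares weights, and the result follows from Pythagoras' theorem. The proof
uses no duality, no first order condition in the parameter and no Hessian of
the criterion, and it works under weaker assumptions. The chi-square limits of
the test statistics and the limit law of the estimated distribution function
come from the same computation.
\end{abstract}

\maketitle

\section{Introduction and notation}

\noindent Let $\Theta$ be an open subset of $\mathbb{R}^d$, let
$(\mathcal{X},\mathcal{B})$ be a measurable space, and let $g$ map
$\mathcal{X}\times\Theta$ into $\mathbb{R}^l$. We consider the model
\begin{equation*}
\mathcal{M}:=\bigcup_{\theta\in\Theta}\mathcal{M}_\theta,\qquad
\mathcal{M}_\theta:=\left\{Q \text{ such that } \int dQ=1 \text{ and }
\int g(x,\theta)~dQ(x)=0\right\},
\end{equation*}
where $Q$ ranges over finite signed measures. The observations
$X_1,\ldots,X_n$ are i.i.d.\ with law $P_0$ and empirical measure $P_n$. We
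write $Pf$ for $\int f~dP$ and $g(\theta)$ for $g(\cdot,\theta)$. For
$y\in\mathbb{R}^l$, the column vector of $\mathbb{R}^{1+l}$ with first entry
$y_0$ followed by $y$ is written $(y_0,y)$, and $\overline{g}:=(1,g)$. Norms
are Euclidean for vectors and operator norms for matrices. Two questions are
attached to such a model.

\textit{Problem 1}: Test whether $P_0$ lies in $\mathcal{M}$.

\textit{Problem 2}: If $P_0$ lies in $\mathcal{M}_{\theta_0}$ for a unique
$\theta_0$, estimate $\theta_0$ and $P_0$.\\

\noindent \cite{BK2008} treat both by minimizing a divergence between
$\mathcal{M}$ and $P_n$. Their main result, the first theorem of their
Subsection 3.2, concerns the case $P_0\in\mathcal{M}$. It states that the
estimate of $\theta_0$ and the associated Lagrange multiplier are
asymptotically normal and uncorrelated, and it gives their covariance
matrices. Our purpose is a simpler proof of that theorem. Their separate
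results for $P_0\notin\mathcal{M}$ are not considered here.

\subsection{Statistical example and earlier work}

\begin{example}\label{ex}
Take $g(x,\theta)=(x-\theta,\,x^2-2\theta^2-1)^T$ and
$P_0=\mathcal{N}(\theta_0,\theta_0^2+1)$. There are two constraints and one
parameter, so the equation $P_ng(\theta)=0$ has in general no solution, and
the observations must be reweighted. This example, due to \cite{QL1994}, is
the one simulated by \cite{BK2008}.
\end{example}

\noindent The usual proof is that of \cite{QL1994} for empirical likelihood
(EL) and of \cite{NS2004} for generalized empirical likelihood. One passes to
the dual saddle point problem, derives first order conditions in the parameter
and in the multiplier, and linearizes them jointly. One then inverts a
partitioned Hessian matrix and computes the covariance blocks. \cite{BK2008}
proceed in this way; see also \cite{BK2012}. Another method approximates the
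criterion by a quadratic function, uniformly over shrinking neighborhoods of
$\theta_0$; see \cite{PS2011}, \cite{PengSchick2018} and \cite{HMV2018}. It
also reaches discontinuous functions $g$, which we do not attempt.\\

\noindent The proof below stays with the weights and looks at only two values
of the parameter. At a well chosen point, the least squares weights give an
upper bound for the minimal divergence. A scalar inequality, (\ref{key})
below, shows that this bound forces all the optimal weights to be close to $1$.
There every divergence is a sum of squares, and Pythagoras' theorem locates the
estimate. The estimate and the multiplier appear as two orthogonal components
of one asymptotically Gaussian vector, so their covariances and their
independence can be read off directly.\\

\noindent Several ingredients are borrowed. \cite{Owen1990} bounds the EL
multiplier by means of $\max_i\|g(X_i,\theta_0)\|=o_P(\sqrt{n})$, and our
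Step 2 adapts his device to a general divergence and an estimated parameter.
For known constraints, the equivalence of minimum divergence weights and least
squares weights goes back to \cite{DS1992}. \cite{DGN2021} also compare a
general divergence with the $\chi^2$ one, in order to obtain confidence bounds.
The comparison with the minimizer of a linearized problem, in Step 3, is the
argument of \cite{PP1989} for the method of moments, and the orthogonal
splitting of the sample moments is familiar from \cite{Hansen1982}. Our
contribution is to join these ideas, through (\ref{key}), into a proof that
needs neither the dual problem nor a uniform expansion of the criterion.

\subsection{Minimum divergence estimates}

Let $\varphi:\mathbb{R}\to[0,+\infty]$ be convex with $\varphi(1)=0$, and let
$]a,b[$ be the interior of the set where it is finite. We suppose that
$a<1<b$, and that $\varphi$ is differentiable on $]a,b[$ and twice
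differentiable at $1$. This includes all the functions allowed by
\cite{BK2008}. EL corresponds to $\varphi(w)=-\log w+w-1$. Put
$\kappa:=\varphi''(1)$.

Identify a measure carried by the sample with its weights $w_i=nQ(X_i)$, and
define
\begin{equation}\label{primal}
\widehat{\phi}(\mathcal{M}_\theta,P_0):=\inf\left\{
\frac1n\sum_{i=1}^n\varphi(w_i)~:~w\in\mathbb{R}^n,~
\frac1n\sum_{i=1}^n w_i\,\overline{g}(X_i,\theta)=(1,0)\right\}.
\end{equation}
The estimate $\widehat{\theta}$ minimizes (\ref{primal}) over $\Theta$. The
minimal value is denoted $\widehat{\phi}(\mathcal{M},P_0)$, and $\widehat{w}$
denotes the optimal weights at $\widehat{\theta}$. If all the $\widehat{w}_i$
lie in $]a,b[$, the gradient of the objective at $\widehat{w}$ is orthogonal to
the kernel of the linear constraints. This means that
\begin{equation}\label{multiplier}
\varphi'(\widehat{w}_i)=\widehat{c}^{\,T}\overline{g}(X_i,\widehat{\theta}),
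\qquad i=1,\ldots,n,
\end{equation}
for some $\widehat{c}\in\mathbb{R}^{1+l}$, the Lagrange multiplier. In the
notation of \cite{BK2008}, $\widehat{\theta}$ and $\widehat{c}$ are
$\widehat{\theta}_\phi$ and $\widehat{c_{\widehat{\theta}_\phi}}$.\\

\noindent Section 2 states the theorem, compares its assumptions with the
original ones, and gives the tests. Section 3 deals with the distribution
function. The proofs are collected in Section 4.

\section{Asymptotic properties and statistical tests}

\noindent From now on $P_0g(\theta_0)=0$.

\subsection{Asymptotic distribution of the estimates}

We use the following assumptions.
\begin{enumerate}
\item[(B.1)] With probability tending to one, $\widehat{\theta}$ and
$\widehat{w}$ exist and $\widehat{w}\in\,]a,b[^n$. Moreover
$\widehat{\theta}\to\theta_0$ in probability.
\item[(B.2)] $\kappa>0$, $P_0\|g(\theta_0)\|^2<\infty$, and
$\Omega:=P_0g(\theta_0)g(\theta_0)^T$ is invertible.
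\item[(B.3)] There is an integrable $l\times d$ matrix function $\dot{g}$ such
that $G:=P_0\dot{g}$ has rank $d$, and there are functions $H_\delta\geq0$ with
$P_0H_\delta\to0$ as $\delta\downarrow0$, with the following property. For
small $\delta$, outside a $P_0$-null set, and for all
$\|\theta-\theta_0\|\leq\delta$,
\begin{align*}
\|g(\theta)-g(\theta_0)-\dot{g}\,(\theta-\theta_0)\|
 &\leq H_\delta\,\|\theta-\theta_0\|,\\
\|g(\theta)g(\theta)^T-g(\theta_0)g(\theta_0)^T\|&\leq H_\delta.
\end{align*}
\end{enumerate}
Set
\begin{equation*}
Z:=\sqrt{n}\,P_ng(\theta_0),\qquad V:=(G^T\Omega^{-1}G)^{-1},\qquad
\Gamma:=\Omega^{-1}-\Omega^{-1}GVG^T\Omega^{-1}.
\end{equation*}

\begin{theorem}\label{main}
Under (B.1--3),
\begin{gather*}
\sqrt{n}\,(\widehat{\theta}-\theta_0)=-VG^T\Omega^{-1}Z+o_P(1),\qquad
\sqrt{n}\,\widehat{c}=-\kappa\,(0,\Gamma Z)+o_P(1),\\
\frac{2n}{\kappa}\,\widehat{\phi}(\mathcal{M},P_0)=Z^T\Gamma Z+o_P(1).
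\end{gather*}
The vectors $\sqrt{n}\,(\widehat{\theta}-\theta_0)$ and
$\sqrt{n}\,\widehat{c}$ converge jointly in distribution to independent
centered normal vectors, whose covariance matrices are respectively
\begin{equation*}
V\qquad\text{and}\qquad
U:=\varphi''(1)^2\begin{pmatrix}0&0\\0&\Gamma\end{pmatrix}.
\end{equation*}
\end{theorem}

\noindent These are the matrices $V$ and $U$ of \cite{BK2008}. That paper has
two standing hypotheses. The first is that the estimates exist and have
interior weights, which is how (\ref{multiplier}) defines $\widehat{c}$. The
second is that the constraint functions are linearly independent, so that the
matrix $\Omega^{-1}$ in their statement exists. Their remaining assumptions
involve the convex conjugate $\varphi^*$ of $\varphi$, through
\begin{equation*}
m(x,\theta,t):=t_0-\varphi^*\left(t^T\overline{g}(x,\theta)\right),
\qquad t=(t_0,\ldots,t_l)^T.
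\end{equation*}
We recall them with their original labels.
\begin{enumerate}
\item[(A.4)] $(\widehat{\theta},\widehat{c})\to(\theta_0,0)$ in probability.
\item[(A.5)] On a fixed neighborhood of $(\theta_0,0)$ and for $P_0$-almost all
$x$, the function $m(x,\cdot,\cdot)$ is $\mathcal{C}^3$ and its third
derivatives are bounded by $H(x)$, where $P_0H<\infty$.
\item[(A.6)] At $(\theta_0,0)$, the gradient of $m$ is square integrable, and
its Hessian has an invertible expectation $S$.
\end{enumerate}

\begin{proposition}\label{compare}
The standing hypotheses and (A.4--6) imply (B.1--3). Hence Theorem \ref{main}
contains the theorem of \cite{BK2008}.
\end{proposition}

\begin{remark}
The converse fails. Theorem \ref{main} does not assume that $\widehat{c}$ is
consistent. By dominated convergence, the inequalities in (B.3) hold as soon as
$g$ is $\mathcal{C}^1$ in $\theta$ and $\|g\|^2$ and $\|\partial_\theta g\|$
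have integrable envelopes near $\theta_0$. In Example \ref{ex}, (B.2--3) hold
for the EL, Hellinger and modified $\chi^2$ divergences. Assumption (A.5) fails
for all three, since $g$ is unbounded and $\varphi^*$ is infinite on a half
line.
\end{remark}

\subsection{Tests of the model and of the parameter}

\begin{corollary}\label{tests}
Assume (B.1--3).
\begin{enumerate}
\item[(i)] If $l>d$, then $\frac{2n}{\kappa}\widehat{\phi}(\mathcal{M},P_0)$
converges in distribution to $\chi^2_{l-d}$.
\item[(ii)] Suppose also that, with probability tending to one, the infimum
(\ref{primal}) at $\theta_0$ is attained in $]a,b[^n$. Then
\begin{equation*}
\frac{2n}{\kappa}\widehat{\phi}(\mathcal{M}_{\theta_0},P_0)
\qquad\text{and}\qquad
\frac{2n}{\kappa}\left(\widehat{\phi}(\mathcal{M}_{\theta_0},P_0)
-\widehat{\phi}(\mathcal{M},P_0)\right)
\end{equation*}
converge in distribution to $\chi^2_l$ and $\chi^2_d$ respectively.
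\end{enumerate}
\end{corollary}

\section{Estimates of the distribution function}

\noindent Let $\mathcal{X}=\mathbb{R}$, and let $F$ and $F_n$ be the
distribution functions of $P_0$ and $P_n$. The optimal weights give the
estimate $\widehat{F}_n(x):=\frac1n\sum_i\widehat{w}_i\mathbf{1}_{\{X_i\leq x\}}$.

\begin{corollary}\label{cdf}
Under (B.1--3), for each $x$, $\sqrt{n}\,(\widehat{F}_n(x)-F(x))$ is
asymptotically centered normal with variance
$F(x)(1-F(x))-\beta^T\Gamma\beta$, where
$\beta:=P_0\left(g(\theta_0)\mathbf{1}_{(-\infty,x]}\right)$.
\end{corollary}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

Replace $\varphi$ by $\varphi/\kappa$ and $g$ by $\Omega^{-1/2}g$. This leaves
$\widehat{\theta}$ and $\widehat{w}$ unchanged and divides $\widehat{\phi}$ by
$\kappa$. If $(c_0,\lambda)$ is the new multiplier, the old one is
$\kappa\,(c_0,\Omega^{-1/2}\lambda)$. So we may assume that $\kappa=1$ and
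$\Omega=I$. Then $Z$ converges in distribution to $\mathcal{N}(0,I)$. Every
assertion below is made on an event whose probability tends to one.

As $u\to0$,
\begin{equation}\label{local}
\varphi'(1+u)\sim u\qquad\text{and}\qquad 2\varphi(1+u)\sim u^2.
\end{equation}
Furthermore, for some constant $C$,
\begin{equation}\label{key}
\varphi'(w)^2\leq C\,\varphi(w)\left(1+\varphi'(w)^2\right)
\qquad\text{for all } w\in\,]a,b[.
\end{equation}
Indeed, in a neighborhood of $1$ this follows from (\ref{local}), and outside
that neighborhood $\varphi$ is bounded away from $0$ by convexity.

Let $A(\theta)$ be the $n\times(1+l)$ matrix with rows
$n^{-1/2}\,\overline{g}(X_i,\theta)^T$, let $\eta(\theta)$ be the largest norm
of its rows, and let $Y(\theta):=\sqrt{n}\,P_ng(\theta)$. Write the weights as
$w_i=1+v_i$. Then $(\widehat{\theta},\widehat{v})$ solves the problem
\begin{equation}\label{problem}
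\text{minimize}\quad K(v):=2\sum_{i=1}^n\varphi(1+v_i)
\quad\text{subject to}\quad A(\theta)^Tv=-(0,Y(\theta)).
\end{equation}

\begin{lemma}\label{lln}
If $\theta_n\to\theta_0$ in probability and
$h_n:=\sqrt{n}\,(\theta_n-\theta_0)$, then
\begin{equation*}
Y(\theta_n)=Z+Gh_n+o_P(1)\|h_n\|,\qquad
A(\theta_n)^TA(\theta_n)=I+o_P(1),\qquad \eta(\theta_n)=o_P(1).
\end{equation*}
\end{lemma}

\begin{proof}
Fix a small $\delta$. When $\|\theta_n-\theta_0\|\leq\delta$, (B.3) gives
\begin{gather*}
\|Y(\theta_n)-Z-(P_n\dot{g})h_n\|\leq\|h_n\|\,P_nH_\delta,\\
\|P_ng(\theta_n)g(\theta_n)^T-P_ng(\theta_0)g(\theta_0)^T\|\leq P_nH_\delta.
\end{gather*}
Since $P_0H_\delta$ is arbitrarily small, the law of large numbers yields the
first claim, and shows that $P_ng(\theta_n)g(\theta_n)^T\to I$ in probability.
The first claim implies $P_ng(\theta_n)=o_P(1)$, whence the second. Finally,
$\eta(\theta_n)^2\leq\max_if(X_i)/n$ for the integrable function
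$f:=1+\|g(\theta_0)\|^2+H_\delta$. This bound exceeds $\epsilon$ with
probability at most $\epsilon^{-1}P_0(f\mathbf{1}_{\{f>\epsilon n\}})$, which
tends to $0$.
\end{proof}

\noindent\textit{Step 1: a competitor.} Let $\Pi$ be the orthogonal projection
onto the range of $G$, and put
\begin{equation*}
\widetilde{h}:=-(G^TG)^{-1}G^TZ,\qquad R:=Z+G\widetilde{h}=(I-\Pi)Z,\qquad
\widetilde{\theta}:=\theta_0+\widetilde{h}/\sqrt{n}.
\end{equation*}
With $A=A(\widetilde{\theta})$, the vector
$v:=-A(A^TA)^{-1}(0,Y(\widetilde{\theta}))$ satisfies the constraint in
(\ref{problem}) at $\widetilde{\theta}$. By the Lemma,
$Y(\widetilde{\theta})=R+o_P(1)$, so that $\|v\|^2=\|R\|^2+o_P(1)$ and
$\max_i|v_i|\leq\eta(\widetilde{\theta})\,O_P(1)=o_P(1)$. Hence, by
(\ref{local}),
\begin{equation}\label{upper}
K(\widehat{v})\leq K(v)=\|R\|^2+o_P(1)=O_P(1).
\end{equation}

\noindent\textit{Step 2: the optimal weights are close to $1$.} Now let
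$A=A(\widehat{\theta})$, $\tau:=\sqrt{n}\,\widehat{c}$ and $s:=A\tau$. Then
(\ref{multiplier}) reads $s_i=\varphi'(1+\widehat{v}_i)$, and
$|s_i|\leq\eta(\widehat{\theta})\|\tau\|$. Summing (\ref{key}) over the weights
gives
\begin{equation*}
(1+o_P(1))\,\|\tau\|^2=\|s\|^2\leq
C\,K(\widehat{v})\left(1+\eta(\widehat{\theta})^2\|\tau\|^2\right)
=O_P(1)+o_P(1)\,\|\tau\|^2.
\end{equation*}
Thus $\tau=O_P(1)$ and $\max_i|s_i|=o_P(1)$. As $\varphi'$ is nondecreasing,
(\ref{local}) gives first $\max_i|\widehat{v}_i|=o_P(1)$, and then
\begin{equation}\label{weights}
\|\widehat{v}-A\tau\|=o_P(1),\qquad K(\widehat{v})=\|\tau\|^2+o_P(1).
\end{equation}
Multiply $\widehat{v}-A\tau$ by $A^T$, whose norm is $1+o_P(1)$, and use the
constraint. We obtain
\begin{equation}\label{tau}
\tau=-(0,Y(\widehat{\theta}))+o_P(1),\qquad
K(\widehat{v})=\|Y(\widehat{\theta})\|^2+o_P(1).
\end{equation}

\noindent\textit{Step 3: Pythagoras.} Let
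$\widehat{h}:=\sqrt{n}\,(\widehat{\theta}-\theta_0)$. Since
$Y(\widehat{\theta})=O_P(1)$ and $G$ is injective, the Lemma gives
$\widehat{h}=O_P(1)$, and therefore
$Y(\widehat{\theta})=R+G(\widehat{h}-\widetilde{h})+o_P(1)$. The vector $R$ is
orthogonal to the range of $G$, so
\begin{equation*}
K(\widehat{v})=\|R\|^2+\|G(\widehat{h}-\widetilde{h})\|^2+o_P(1).
\end{equation*}
Comparison with (\ref{upper}) shows that
$G(\widehat{h}-\widetilde{h})=o_P(1)$. Consequently
\begin{equation}\label{final}
\widehat{h}=\widetilde{h}+o_P(1),\qquad \tau=-(0,R)+o_P(1),\qquad
K(\widehat{v})=\|R\|^2+o_P(1).
\end{equation}
Here $\widetilde{h}$ is a linear function of $\Pi Z$, while $R=(I-\Pi)Z$. Their
normal limits are thus independent, with covariance matrices $(G^TG)^{-1}$ and
$I-\Pi$. Returning to the original $g$ replaces $G$ and $Z$ by
$\Omega^{-1/2}G$ and $\Omega^{-1/2}Z$. Then $(G^TG)^{-1}$ becomes $V$, and
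$\Omega^{-1/2}(I-\Pi)\Omega^{-1/2}=\Gamma$. This proves the theorem.\qed

\subsection{Proof of Proposition \ref{compare}}

Assumption (B.1) follows from (A.4) and the standing hypotheses. Taking
$t=(t_0,0)$ in (A.5) shows that $\varphi^*$ is $\mathcal{C}^3$ near $0$. Since
$(\varphi^*)'(\varphi'(w))=w$ near $w=1$, we get $(\varphi^*)'(0)=1$ and
$\kappa\,(\varphi^*)''(0)=1$. So $\kappa>0$, and for $\theta$ near $\theta_0$,
\begin{equation*}
m(\theta,0)=0,\qquad \partial_tm(\theta,0)=-(0,g(\theta)),\qquad
\partial_t^2m(\theta,0)=-\kappa^{-1}\,\overline{g}(\theta)\overline{g}(\theta)^T.
\end{equation*}
By (A.6), $g(\theta_0)$ is square integrable, which completes (B.2), and
$\dot{g}:=\partial_\theta g(\theta_0)$ is integrable. The $d$ columns of $S$
that correspond to $\theta$ are those of $-G$, padded with zeros, so $G$ has
rank $d$. By (A.5), $\partial_\theta^2g$ and $\partial_\theta(gg^T)$ are
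bounded by a multiple of $H$ near $\theta_0$. The mean value theorem then gives
(B.3), with $H_\delta$ a multiple of $\delta H$.\qed

\subsection{Proof of Corollary \ref{tests}}

We keep the normalization $\kappa=1$, $\Omega=I$. Part (i) follows from
(\ref{final}), because $I-\Pi$ is a projection of rank $l-d$. For part (ii),
run Steps 1 and 2 with $\theta_0$ in place of both $\widetilde{\theta}$ and
$\widehat{\theta}$, and with $Z$ in place of $R$. Then (\ref{tau}) gives
$2n\widehat{\phi}(\mathcal{M}_{\theta_0},P_0)=\|Z\|^2+o_P(1)$. Subtracting
$\|R\|^2$ leaves $\|\Pi Z\|^2+o_P(1)$, and $\Pi$ has rank $d$.\qed

\subsection{Proof of Corollary \ref{cdf}}

With the same normalization, $\Gamma=I-\Pi$. Let
$e_i:=n^{-1/2}\mathbf{1}_{\{X_i\leq x\}}$, so that $\|e\|\leq1$. By (B.3) and
the law of large numbers, $A(\widehat{\theta})^Te\to(F(x),\beta)$ in
probability. Hence (\ref{weights}) and (\ref{final}) give
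\begin{equation*}
\sqrt{n}\,(\widehat{F}_n(x)-F_n(x))=e^T\widehat{v}
=e^TA(\widehat{\theta})\tau+o_P(1)=-\beta^T\Gamma Z+o_P(1).
\end{equation*}
The covariance of $Z$ with $\sqrt{n}\,(F_n(x)-F(x))$ is $\beta$. The central
limit theorem therefore gives a centered normal limit with variance
$F(x)(1-F(x))-2\beta^T\Gamma\beta+\beta^T\Gamma^2\beta$, and
$\Gamma^2=\Gamma$.\qed

\end{document}
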